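\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\dexc}{d_{exc}}

\title{Exceptional algebraic webs: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pirio has constructed algebraic webs of maximal rank which are not
algebraizable in the classical sense. We give a short proof of his theorem.
The abelian relations come from the residue theorem on $\PP^1$, and the
obstruction to algebraization is the irreducibility of one explicit cubic form.
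The proof applies to all reduced hypersurfaces of the relevant linear system,
as Pirio expected. This extension is needed: for one family of examples, the
system has no smooth member in large dimension.
\end{abstract}

\maketitle

This note is about the main theorem of \cite{Pirio}. The original proof rests
on the structure theory of \cite{PTgeom} and \cite{PTweb}; the one given here
uses no result of these three articles. We work over $\CC$. References to
\cite{Pirio} are to its arXiv version.

\section{Introduction and presentation of the results}

We first recall what is needed to state the theorem. The introductions of
\cite{PTweb} and \cite{Pirio} describe the history of the subject.

\subsection{Webs, abelian relations and rank}

\subsubsection{}
A {\bf $d$-web of type $(r,n)$} on a manifold of dimension $rn$ consists
locally of the foliations defined by $d$ submersions
$\kappa_1,\dots,\kappa_d$ onto $r$-dimensional manifolds, any $n$ of which form
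a local biholomorphism. An {\bf abelian relation} is a $d$-tuple of germs of
holomorphic $r$-forms $\omega_i$ on the targets such that
$\sum_i\kappa_i^*\omega_i=0$. The {\bf rank} is the dimension of the space of
abelian relations. Chern and Griffiths \cite{CG} showed that it is at most
\[
\rho_{r,n}(d)=\sum_{k\geq0}\binom{r-1+k}{r-1}\max\big(d-(r+k)(n-1)-1,\,0\big),
\]
and the web has {\bf maximal rank} when equality holds.

\subsubsection{}
Let $V\subset\PP^{n+r-1}$ be reduced, of pure dimension $r$ and of degree $d$.
A general $(n-1)$-plane $P$ meets $V$ transversally at points
$p_1(P),\dots,p_d(P)$. When these are in general position in $P$, the maps
$p_i$ define a web $\cT_V$ of type $(r,n)$ on an open subset of the
Grassmannian. A web is {\bf algebraizable in the classical sense} if some local
biholomorphism carries it to such a $\cT_V$.

\subsection{The algebraization problem}
Let $r\geq2$ and $d\geq(r+1)(n-1)+2$. Pirio and Tr\'epreau \cite{PTweb} proved
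that maximal rank implies classical algebraizability, leaving aside only the
case where $n\geq3$ and $d$ equals
\[
\dexc=(r+2)(n-1)+1 .
\]
From now on $r\geq2$ and $n\geq3$. Note that
$\rho_{r,n}(\dexc)=(r+2)(n-1)$.

\subsection{Some definitions and notation}

\subsubsection{}
Let $X$ be a projective variety of dimension $r+1$, let $\Sigma$ be an
$rn$-dimensional family of curves on $X$, and let $Z\subset X$ be a reduced
hypersurface. The triple $(X,\Sigma,Z)$ is {\bf admissible} if the points
$\kappa_1(C),\dots,\kappa_d(C)$ of $C\cap Z$ define a web $\cT_Z$ of type
$(r,n)$ on a dense Zariski open subset of $\Sigma$. The {\bf trace} of a
rational $r$-form $\omega$ on $Z$ is $\sum_i\kappa_i^*\omega$, so that a form
of trace zero gives an abelian relation. Following \cite{Pirio}, we call
$\cT_Z$ an {\bf exceptional algebraic web} if
\begin{itemize}
\item it has maximal rank;
\item its abelian relations correspond bijectively, in this way, to a space of
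rational $r$-forms on $Z$;
\item none of its germs is algebraizable in the classical sense.
\end{itemize}

\subsubsection{}
The variety $X$ belongs to the class $\mathcal X_{r+1,n}(2n-3)$ of
\cite{PTgeom} if it spans a projective space of dimension $(r+2)(n-1)-1$ and if
$n$ general points of $X$ lie on a rational normal curve of degree $2n-3$
contained in $X$. We then write $\Sigma$ for an irreducible component of the
family of these curves which has a member through $n$ general points. (There is
only one, but we shall not need this.) We write $L=\cO_X(1)$.

\subsection{Exceptional varieties and their webs}

\subsubsection{}
Table~\ref{table} lists the varieties considered in \cite{Pirio}. In it, $X_Q$
is the image of $\PP^{r+1}$ under the cubics singular along a smooth quadric
$Q$ of dimension $r-2$, and $\tau$ stands for tangential projection.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
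\begin{tabular}{|l|c|c|}
\hline
{\bf Variety $X$} & $r$ & $n$\\ \hline
Segre product of $\PP^1$ and a smooth quadric of dimension $r$ & $\geq2$ & $3$\\ \hline
$LG_3(\CC^6)$, \ $G_3(\CC^6)$, \ $OG_6(\CC^{12})$, \ $E_7/P_7$ & $5,\ 8,\ 14,\ 26$ & $3$\\ \hline
$X_Q$, which is $\tau_{xy}(v_3(\PP^3))$ when $r=2$ & $\geq2$ & $4$\\ \hline
$\tau_x(v_3(\PP^3))$ & $2$ & $5$\\ \hline
$v_3(\PP^3)$ & $2$ & $6$\\ \hline
\end{tabular}
\medskip
\caption{The varieties of Pirio's theorem.}\label{table}
\end{table}

\begin{theorem}\label{T:main}
Let $X$ be a variety of Table~\ref{table} and set
$E_X=L-K_X\in\mathrm{Pic}(X)$.
\begin{enumerate}
\item For every reduced $Z\in|E_X|$, in particular for every smooth one, the
triple $(X,\Sigma,Z)$ is admissible and $\cT_Z$ is an exceptional algebraic
$\dexc$-web of type $(r,n)$.
\item The general member of $|E_X|$ is reduced. It is smooth unless $X=X_Q$ and
$r\geq5$, in which case every member is singular along a line.
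\end{enumerate}
\end{theorem}

The class $E_X$ is the one used in \cite{Pirio}. There, (1) is proved for
smooth $Z$, and the reduced case is stated as an expectation
\cite[\S5.1]{Pirio}. The exception in (2) corrects the claim of
\cite[\S4.3.2]{Pirio} that the general member is always smooth. We explain in
\S\ref{S:literal} why Pirio's statement, which does not name the class, still
follows in every case from what we prove.

\subsubsection{}
In \cite{Pirio}, the degree of $E_X$ on the curves and the genus of $Z$ are
computed variety by variety, and the abelian relations come from Griffiths'
theorem on traces together with the unirationality of $\Sigma$. The deep step
is non-algebraizability. It uses the canonical model of a web of maximal rank
\cite{PTweb}, the theorem that such a web is algebraizable exactly when its
Blaschke variety is standard \cite{PTgeom,PTweb}, and the classification of
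standard varieties \cite{PTgeom}. We know of no other proof.

We replace this chain by one observation. If $\cT_Z$ is equivalent to $\cT_V$,
the curves that correspond to the planes contained in a hyperplane of
$\PP^{n+r-1}$ sweep out a hypersurface of $X$. For degree reasons, such a
hypersurface splits off from the hyperplane sections of $X$ that are singular
at $n-2$ general points. But each $X$ in the table is parametrized by cubic
forms, and one can write down an irreducible one with these singularities.

\subsubsection{}
Several ingredients are borrowed. The varieties and their curves come from
\cite{PTgeom,PR}. The normal bundle in Lemma~\ref{L:normal} was determined in
\cite{PTgeom} by another method. The bound in Proposition~\ref{P:web} is that
of \cite{CG}, with the usual proof by orders of vanishing (see
\cite[\S2.1]{PTweb}). Deriving Abel's theorem from residues is classical (see
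\cite{Griffiths,Weimann}). The submanifolds used in Lemma~\ref{L:sweep} are
familiar from the theory of almost Grassmannian structures and occur in
\cite[Chapter~4]{PTgeom}. Finally, tangent sections serve in \cite{Pirio} to
distinguish the examples from scrolls, and for $n=3$ Pirio and Russo
\cite{PR,PR2} recognize scrolls by a fixed component of the second fundamental
form. Our contribution is the direct passage from an algebraization of the web
to the reducibility of these sections.

\medskip
Section~\ref{S:varieties} checks three elementary properties of the varieties.
Section~\ref{S:abel} uses the first two to construct the webs and their abelian
relations. Section~\ref{S:webs} uses the third to rule out algebraization and
completes the proof. Section~\ref{S:remarks} contains two comments.

\section{Exceptional varieties}\label{S:varieties}

We write $\Pol_k=H^0(\PP^1,\cO(k))$. Its elements are viewed as polynomials of
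degree at most $k$ in a coordinate $t$, chosen to be finite at the points under
consideration.

\begin{proposition}\label{P:examples}
Each variety $X$ of Table~\ref{table} is smooth, and is the birational image of
$\PP^{r+1}$ under a vector space $\cL$ of cubic forms, in such a way that:
\begin{enumerate}
\item[(a)] $\dim\cL=(r+2)(n-1)$;
\item[(b)] $n$ general points of $X$ lie on a rational normal curve of degree
$2n-3$ in $X$;
\item[(c)] given $n-2$ general points of $\PP^{r+1}$, some irreducible cubic of
$\cL$ is singular at all of them.
\end{enumerate}
\end{proposition}

There are three cases. In each, birationality is clear, because $\cL$ contains
the products of a fixed square with all linear forms.

\subsection{Jordan algebras of rank 3 and the case $n=3$}
These varieties are homogeneous, hence smooth. We use their classical
description (see \cite{LM} or \cite[\S4.3]{PR}). On $\CC^{r+1}$, let $\Delta$
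be the norm of the corresponding Jordan algebra. In the order of the table, it
is $x_0(x_1^2+\dots+x_r^2)$, the determinant of symmetric or of arbitrary
$3\times3$ matrices, the Pfaffian of alternating $6\times6$ matrices, or the
determinant of Hermitian octonionic $3\times3$ matrices. This cubic is
square-free. The components of the adjoint map $x\mapsto x^\#$ form a basis of
the span of its partial derivatives, and
\[
(x^\#)^\#=\Delta(x)\,x,\qquad \Delta(x^\#)=\Delta(x)^2 .
\]
The variety $X$ is the closure of the image of
$x\mapsto[1:x:x^\#:\Delta(x)]$. Homogenizing with a variable $z$ gives $\cL$,
of dimension $2(r+2)$.

Translations act projectively on $X$, by Taylor's formula. So does the
involution $j(x)=x^\#/\Delta(x)$, which reverses the four blocks of
coordinates. A general affine line maps to a twisted cubic through
$[0:0:0:1]$, since the blocks have degrees $0,1,2,3$ on it. For general $x,x'$,
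applying $j$ to the line through $j(x)$ and $j(x')$ therefore gives a twisted
cubic through the images of $0,x,x'$. By translation, (b) follows.

As $\Delta$ is square-free, a general directional derivative $\partial_v\Delta$
is prime to $\Delta$. The cubic
\[
z\,\partial_v\Delta(x)+\Delta(x)
\]
has degree one in $z$ with coprime coefficients, so it is irreducible. It is
singular at the origin of $\CC^{r+1}$, and (c) follows by translation.

\subsection{The varieties $X_Q$ and the case $n=4$}\label{S:XQ}
Take coordinates $u_0,u_1,y_1,\dots,y_r$ in which $Q$ is given by
$u_0=u_1=q(y)=0$, where $q=\sum y_j^2$. Then $\cL$ is spanned by the forms
$u_iu_ku_l$, $u_iu_ky_j$ and $u_i\,q(y)$, and has dimension $3(r+2)$.

To see that $X_Q$ is smooth, consider the scroll $S=S_{1,2,\dots,2,3}$, a
$\PP^{r+1}$-bundle over $\PP^1$. Write $F$ for the class of a fibre and $G+2F$
for the hyperplane class. The scroll has base coordinates $t_0,t_1$ of class
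$F$ and fibre coordinates $a,y_j,b$ of classes $G-F$, $G$, $G+F$. It is
embedded by the monomials $a\,t_it_kt_l$, $y_jt_it_k$ and $b\,t_i$. On the
hypersurface $ab=q(y)$, the substitution $u_i=at_i$ turns the generators of
$\cL$ into $a^2$ times these monomials. Hence
\[
X_Q=\{ab=q(y)\}\subset S ,
\]
which is a bundle of smooth quadrics over $\PP^1$.

Four general points of $\PP^{r+1}$ span a $\PP^3$ which meets $Q$ in two
points. The six points are in general position in this $\PP^3$, so they lie on
a twisted cubic. Let $g\in\Pol_2$ cut out the two points of $Q$ on this curve.
There, $u_0$ and $u_1$ span $g\,\Pol_1$. The restriction of $\cL$ is thus
contained in $g^2\Pol_5$ and contains $(g\,\Pol_1)^2\,\Pol_3=g^2\Pol_5$. This
proves (b).

The changes of coordinates $(u,y)\mapsto(Au,\,y+Bu)$ preserve $\cL$, and bring
two general points to $[1:0:0]$ and $[0:1:0]$. The cubic
\[
u_0u_1y_1+(u_0+u_1)\,q(y)
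\]
is singular at both. It has degree one in $u_0$, with coprime coefficients
$u_1y_1+q$ and $u_1q$. This proves (c).

\subsection{The Veronese variety $v_3(\PP^3)$ and its tangential projection}
For $n=6$, the space $\cL$ consists of all cubics on $\PP^3$ and has dimension
$20$. For $n=5$, it consists of those singular at $x$ and has dimension $16$.
It is then spanned by the products of three linear forms of which two vanish at
$x$. So $X$ is the blow-up $\mathrm{Bl}_x\PP^3\subset\PP^3\times\PP^2$,
embedded by $\cO(1,2)$.

Six general points lie on a twisted cubic; when $n=5$ we take $x$ to be one of
them, with parameter $t=0$. On this curve $\cL$ restricts to $\Pol_9$ if $n=6$
and to $t^2\Pol_7$ if $n=5$, which gives (b). For (c), take Cayley's
irreducible cubic
\[
x_1x_2x_3+x_0(x_1x_2+x_1x_3+x_2x_3).
\]
It is singular at the four coordinate points, one of which we take to be $x$
when $n=5$. This completes the proof of Proposition~\ref{P:examples}. \qed

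\section{Abel's addition theorem for the pairs $(X,\Sigma)$}\label{S:abel}

From now on $X$ is any variety as in Proposition~\ref{P:examples}, and $\cL$ is
regarded as a subspace of $H^0(X,L)$. We put $W=\CC^r$.

\subsection{The neighbourhood of a general curve}

\begin{lemma}\label{L:vanish}
Let $C\in\Sigma$, and let $Y$ be a germ along $C$ of a submanifold of $X$
containing $C$. Assume that $N_{C/Y}$ is a sum of line bundles of degree at
least $n-1$. Then a section of $L|_Y$ which vanishes to order two along $C$ is
zero.
\end{lemma}

\begin{proof}
If it vanished to finite order $k\geq2$, its leading term would be a nonzero
section of $L|_C\otimes\mathrm{Sym}^kN_{C/Y}^*$. This is a sum of line bundles
of degree at most $2n-3-k(n-1)<0$.
\end{proof}

Let $\cL_C\subset\cL$ be the space of sections vanishing on $C$. Each
$s\in\cL_C$ has a differential $ds\in H^0(C,L\otimes N_{C/X}^*)$.

\begin{lemma}\label{L:normal}
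For general $C\in\Sigma$ we have $N_{C/X}\simeq W\otimes\cO(n-1)$, and
$s\mapsto ds$ is an isomorphism from $\cL_C$ onto $W^*\otimes\Pol_{n-2}$.
\end{lemma}

\begin{proof}
Write $N_{C/X}=\bigoplus_{j=1}^r\cO(a_j)$. By (b) and generic smoothness,
sections of $N_{C/X}$ take arbitrary values at $n$ general points of $C$. Hence
$a_j\geq n-1$ for all $j$, and $s\mapsto ds$ is injective by
Lemma~\ref{L:vanish}. Using (a), we get
\[
r(n-1)=\dim\cL-(2n-2)\leq\dim\cL_C\leq\sum_{j=1}^r\max(2n-2-a_j,\,0)\leq r(n-1).
\]
Equality holds throughout, which gives both assertions.
\end{proof}

We replace $\Sigma$ by a dense Zariski open subset on which the lemma holds.
Since $H^1(N_{C/X})=0$, deformation theory \cite[Theorem~I.2.8]{Kollar} shows
that $\Sigma$ is smooth of dimension $rn$, with
\[
T_C\Sigma=H^0(N_{C/X})=W\otimes\Pol_{n-1}.
\]
In particular, the map $e:\mathcal C\to X$ from the universal curve over
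$\Sigma$ is a submersion. Moreover $-K_X\cdot C=2+r(n-1)$, so that
\begin{equation}\label{E:degree}
E_X\cdot C=(2n-3)+2+r(n-1)=\dexc .
\end{equation}

\subsection{The web of a hypersurface}

\begin{proposition}\label{P:web}
Let $Z\subset X$ be a reduced hypersurface with $d=Z\cdot C\geq n$. Then
$(X,\Sigma,Z)$ is admissible, and $\cT_Z$ is a $d$-web of rank at most
$\rho_{r,n}(d)$.
\end{proposition}

\begin{proof}
As $e$ is a submersion, the divisor $e^{-1}(Z)$ is reduced, and so is its
general fibre over $\Sigma$. Thus a general curve $C$ meets $Z$ transversally
at $d$ smooth points $\kappa_i(C)$, with parameters $t_i$. The tangent space of
$Z$ at $\kappa_i(C)$ is identified with the fibre $W$ of $N_{C/X}$, and
$d\kappa_i$ becomes the evaluation map $\nu\mapsto\nu(t_i)$ on
$W\otimes\Pol_{n-1}$. By Lagrange interpolation, any $n$ of these maps form an
isomorphism. So the triple is admissible.

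Filter the abelian relations at $C$ by their order of vanishing. Suppose that
all the $\omega_i$ vanish to order at least $k$, and let
$g_i\in\mathrm{Sym}^kW^*$ be the terms of degree $k$ of their coefficients. The
term of degree $k$ of the relation reads
\[
\sum_i g_i\big(\nu(t_i)\big)\det\big(\nu_1(t_i),\dots,\nu_r(t_i)\big)=0
\qquad(\nu,\nu_1,\dots,\nu_r\in T_C\Sigma).
\]
Take $\nu=w\otimes f$ and $\nu_j=w_j\otimes f_j$, where $(w_j)$ is a basis of
$W$. The products $f^kf_1\cdots f_r$ span $\Pol_{(r+k)(n-1)}$, so
$\sum_i\phi(t_i)\,g_i=0$ for every $\phi$ in that space. These equations
confine $(g_i)$ to a space whose dimension is the $k$-th summand of
$\rho_{r,n}(d)$.
\end{proof}

\subsection{Construction of the abelian relations}
Let $Z\in|E_X|$ be reduced. Since $L\simeq K_X(Z)$, each $s\in\cL$ defines a
rational $(r+1)$-form $\Omega_s$ on $X$ with at most a simple pole along $Z$.
Near a smooth point of $Z$, with local equation $h$, write
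$\Omega_s=\frac{dh}{h}\wedge\eta$ with $\eta$ holomorphic. The Poincar\'e
residue $\omega_s=\eta|_Z$ is a rational $r$-form on $Z$. On the smooth part of
$Z$ it is holomorphic and has the same zeros as $s$.

\begin{proposition}\label{P:abel}
The forms $\omega_s$ have trace zero, and $s\mapsto(\kappa_i^*\omega_s)_i$ is
an isomorphism from $\cL$ onto the space of abelian relations of $\cT_Z$. This
web has maximal rank.
\end{proposition}

\begin{proof}
Over a small open set $M\subset\Sigma$ of curves transverse to $Z$, identify
$\mathcal C$ with $\PP^1\times M$. Then $e^{-1}(Z)$ is a disjoint union of
graphs $t=t_i(\sigma)$, $\sigma\in M$. Near the $i$-th graph, $e^*\eta$ and
$\kappa_i^*\omega_s$ agree modulo $t-t_i$ and $d(t-t_i)$. Hence
\[
e^*\Omega_s=\frac{d(t-t_i)}{t-t_i}\wedge\kappa_i^*\omega_s
+\text{a holomorphic form}.
\]
Fix $\sigma$, and consider the component of $e^*\Omega_s$ that contains $dt$.
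It is a rational $1$-form on $\PP^1$ with values in $\bigwedge^rT^*_\sigma M$.
Its only poles are the $t_i(\sigma)$, with residues $\kappa_i^*\omega_s$. The
residue theorem gives $\sum_i\kappa_i^*\omega_s=0$.

If all the $\kappa_i^*\omega_s$ are zero, then by \eqref{E:degree} the section
$s$ has $\dexc>2n-3$ zeros on each curve of $M$. So it vanishes on these
curves. They cover an open subset of $X$, hence $s=0$. The map is therefore
injective. As $\dim\cL=\rho_{r,n}(\dexc)$, Proposition~\ref{P:web} shows that
it is onto.
\end{proof}

\section{Exceptional algebraic webs}\label{S:webs}

In \S\ref{S:sweep} and \S\ref{S:nonalg}, $Z$ is any reduced hypersurface of $X$
with $Z\cdot C\geq n+1$.

\subsection{The hypersurfaces given by an algebraization}\label{S:sweep}
Suppose that a biholomorphism $C\mapsto P_C$, defined on a nonempty open set
$M\subset\Sigma$, carries $\cT_Z$ to a web $\cT_V$. We regard the maps $p_i$ as
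defined on $M$. After shrinking $M$ and renumbering, all the intersections
$C\cap Z$ and $P_C\cap V$ are transverse, and $\kappa_i$ and $p_i$ define the
same foliation.

\begin{lemma}\label{L:sweep}
For every $C\in M$ and every hyperplane $W'\subset W$, there is a germ $D$
along $C$ of a smooth hypersurface of $X$ containing $C$, such that
$N_{C/D}=W'\otimes\cO(n-1)$.
\end{lemma}

\begin{proof}
Since $d\kappa_i$ and $dp_i$ have the same kernel, we may identify the tangent
space of $V$ at $p_i$ with $W$, so that $dp_i$ is also evaluation at $t_i$.
This tangent space is complementary to $P_C$. Hence some hyperplane
$H\supset P_C$ of $\PP^{n+r-1}$ cuts out $W'$ on the tangent space at $p_1(C)$.
Put
\[
M'=\{C'\in M:\ P_{C'}\subset H\},
\]
a submanifold of codimension $n$ through $C$.

Let $C'\in M'$, and let $T\subset T_{C'}\Sigma\simeq W\otimes\Pol_{n-1}$ be the
tangent space of $M'$. The map $p_i$ sends $M'$ into $V\cap H$, which is smooth
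of dimension $r-1$ at $p_i(C')$. So there are nonzero $\lambda_i\in W^*$ such
that the linear forms $\lambda_i\otimes\ev_{t_i}$ vanish on $T$. For $C'=C$ we
can take $\ker\lambda_1=W'$. As $T$ has codimension $n$, there is a nontrivial
relation
\[
\sum_{i=1}^{n+1}c_i\,\lambda_i\otimes\ev_{t_i}=0 .
\]
For $i\neq j$, apply it to a polynomial $f\in\Pol_{n-1}$ whose roots are the
other $n-1$ points among $t_1,\dots,t_{n+1}$. This gives
$c_if(t_i)\lambda_i+c_jf(t_j)\lambda_j=0$ with $f(t_i)f(t_j)\neq0$. So
$\lambda_1,\dots,\lambda_{n+1}$ are proportional, and therefore
\[
T=(\ker\lambda_1)\otimes\Pol_{n-1}.
\]

The values of the elements of $T$ thus form a hyperplane of the normal space at
\emph{every} point of $C'$. In other words, the restriction of $e$ to the
universal curve over $M'$ has constant rank $r$. By the constant rank theorem,
for each $x\in C$ it maps a small neighbourhood of $(C,x)$ submersively onto a
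smooth hypersurface through $x$. Submersions are open, so these hypersurfaces
have the same germs at the points of $C$ where the neighbourhoods overlap. They
define the germ $D$, and $N_{C/D}=W'\otimes\cO(n-1)$ by the formula for $T$ at
$C$.
\end{proof}

\subsection{The webs $\cT_Z$ are not algebraizable}\label{S:nonalg}

\begin{proposition}\label{P:nonalg}
No germ of $\cT_Z$ is algebraizable in the classical sense.
\end{proposition}

\begin{proof}
Suppose the contrary, and let $M$ be as in \S\ref{S:sweep}. The birational map
defined by $\cL$ identifies a dense Zariski open subset $X^0\subset X$ with an
open subset of $\PP^{r+1}$ free of base points. By Lemma~\ref{L:normal}, any
$n$ distinct points of a curve of $M$ can be moved independently. So there are
disjoint nonempty open sets $U_1,\dots,U_n\subset X^0$ such that every
$n$-tuple in $U_1\times\dots\times U_n$ lies on a curve of $M$.

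Fix general points $x_j\in U_j$ for $j\leq n-2$. The cubics of $\cL$ singular
at these points form a space of dimension at least
$\dim\cL-(n-2)(r+2)=r+2>2$. So some nonzero member has a zero in $U_{n-1}$ and
a zero in $U_n$. This property persists under small perturbations, and by (c)
the irreducible members are dense. We obtain an \emph{irreducible} cubic
$s\in\cL$ which is singular at $x_1,\dots,x_{n-2}$ and vanishes at some points
$x_{n-1}\in U_{n-1}$ and $x_n\in U_n$.

Let $C\in M$ pass through $x_1,\dots,x_n$. Counted with multiplicity, $s$ has
at least $2n-2$ zeros on $C$, so $s\in\cL_C$. By Lemma~\ref{L:normal}, $ds$ is
a nonzero element of $W^*\otimes\Pol_{n-2}$. It vanishes at the $n-2$ points
$x_1,\dots,x_{n-2}$, so
\[
ds=\lambda\otimes f
\]
for some nonzero $\lambda\in W^*$, where $f$ has these points as its roots.
Since $n\geq3$, there is $f'\in\Pol_{n-2}$ not proportional to $f$. By
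Lemma~\ref{L:normal} again, there is $s'\in\cL_C$ with $ds'=\lambda\otimes f'$.

Let $D$ be given by Lemma~\ref{L:sweep} for $W'=\ker\lambda$. The restrictions
of $s$ and $s'$ to $D$ vanish to order two along $C$, so they are zero by
Lemma~\ref{L:vanish}. The cubics $s$ and $s'$ thus vanish on a common germ of
hypersurface at $x_1\in X^0$, and so have a common factor. As $s$ is
irreducible, $s'$ is a scalar multiple of $s$. This contradicts the choice of
$f'$.
\end{proof}

Formula \eqref{E:degree} and Propositions~\ref{P:web}, \ref{P:abel} and
\ref{P:nonalg} prove part (1) of Theorem~\ref{T:main}.

\subsection{The general member of $|E_X|$}
It remains to prove part (2). If $X$ is homogeneous, its tangent bundle is
globally generated, hence so is $-K_X$. If $X=\mathrm{Bl}_x\PP^3$, then
$-K_X=\cO(2,2)$ is globally generated as well. In these cases $E_X$ is very
ample and Bertini's theorem applies.

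Let $X=X_Q$, with the notation of \S\ref{S:XQ}. We have $-K_S=(r+2)G+2F$ and
$X\in|2G|$, so adjunction gives
\[
E_X=(r+1)G+4F .
\]
The sections $y_j^{r+1}t_i^4$ and $a^{r+1}t_i^{r+5}$ of $E_X$ have no common
zero outside the line $\ell=\{a=y=0\}$. A general $Z\in|E_X|$ is therefore
smooth outside $\ell$. It is reduced, because $\ell$ has codimension $r\geq2$.
Near $\ell$ we have $a=q(y)/b$, so the $y_j$ are coordinates transverse to
$\ell$ in $X$.
\begin{itemize}
\item If $r\leq3$, the sections $b^{r+1}t_i^{3-r}$ have no common zero on
$\ell$. The system has no base point, and a general $Z$ is smooth.
\item If $r=4$, the divisor of $y_1b^4$ is smooth along $\ell$, hence so is a
general $Z$.
\item Let $r\geq5$. As $F\cdot\ell=1$ and $b$ has no zero on $\ell$, we have
$G\cdot\ell=-1$ and $N_{\ell/X}=\cO(-1)^{\oplus r}$. The bundles
$E_X|_\ell=\cO(3-r)$ and $E_X\otimes N^*_{\ell/X}=\cO(4-r)^{\oplus r}$ have no
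nonzero section. So every $Z$ is singular along $\ell$.
\end{itemize}
This completes the proof of Theorem~\ref{T:main}. \qed

\section{Remarks and comments}\label{S:remarks}

\subsection{On the smoothness assertion in Pirio's theorem}\label{S:literal}
As worded in \cite{Pirio}, the theorem asks only for \emph{some} class whose
general member is smooth and whose smooth members define exceptional webs.
Theorem~\ref{T:main} provides one, except for $X_Q$ with $r\geq5$. In that case
the very ample class $2L$ meets the wording. Its smooth members define
$10$-webs, which are not algebraizable by Proposition~\ref{P:nonalg}. The other
two conditions hold trivially by Proposition~\ref{P:web}, since
$\rho_{r,4}(10)=0$. The statement is thus true in all cases. Its intended
content, however, is the existence of exceptional webs of order $\dexc$. For
these varieties, that is supplied by the singular members of $|E_X|$.

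\subsection{Abelian forms on a reduced hypersurface}
It is asked in \cite{Pirio} whether the abelian relations of $\cT_Z$ come from
abelian forms on $Z$, that is, from sections of its dualizing sheaf. The
residues $\omega_s$ are sections of $K_X(Z)|_Z$, which is this sheaf. By
Proposition~\ref{P:abel}, the answer is positive for every $X$ of
Table~\ref{table} and every reduced $Z\in|E_X|$.

\end{document}
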